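\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\EX}{\mathsf{EX}\,}
\newcommand{\EF}{\mathsf{EF}\,}
\newcommand{\AX}{\mathsf{AX}\,}
\newcommand{\AG}{\mathsf{AG}\,}
\newcommand{\Sd}[1]{\Sigma^{\downarrow}_{#1}}
\newcommand{\Pd}[1]{\Pi^{\downarrow}_{#1}}
\newcommand{\tmin}{\tau_{\min}}
\newcommand{\tmax}{\tau_{\max}}
\newcommand{\tape}[1]{\langle #1\rangle}
\newcommand{\fcell}{\mathit{cell}}
\newcommand{\fstep}{\mathit{step}}
\newcommand{\factive}{\mathit{active}}
\newcommand{\fclosed}{\mathit{closed}}
\newcommand{\fopen}{\mathit{open}}
\newcommand{\forigin}{\mathit{origin}}
\newcommand{\fstart}{\mathit{start}}
\newcommand{\ftop}{\mathit{top}}
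\newcommand{\fwf}{\mathit{wf}}
\newcommand{\fdom}{\mathit{dom}}

\title{Nesting Negations in $\FO^2$ over Trees is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Over finite and infinite words, every level $\Sigma^2_m$ of the negation nesting hierarchy of two-variable first-order logic has an effective characterization. We show that this fails over finite unranked trees with the child and descendant relations. Definability in $\Sigma^2_m$ and in its Boolean closure is undecidable for every $m\geq 4$, and separation by $\Sigma^2_m$ is undecidable for every $m\geq 3$. This holds over two letters, with or without sibling relations, and for inputs which are themselves two-variable sentences. It follows that the least number of nested negations needed for an XPath filter is not computable, and that the cost of saving one negation has no computable bound.

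The proof reduces boundedness of counter machines with resets to definability. It applies to every logic between a level of downward XPath and the next level of full first-order logic.
\end{abstract}

\section{Introduction}

An effective characterization of a logic is an algorithm which decides whether a given regular language is definable in it. The first such result, for first-order logic over words, is due to Sch\"utzenberger~\cite{Sch} and to McNaughton and Papert~\cite{MP}. Th\'erien and Wilke~\cite{TW} obtained one for the two-variable fragment $\FO^2$.

Inside $\FO^2$, one can count quantifier alternations or, equivalently, nested negations. Over words, the resulting hierarchy is well understood. Weis and Immerman~\cite{WI} proved that it is strict. Its full levels were characterized by Kufleitner and Weil~\cite{KW} and by Krebs and Straubing~\cite{KS}. They remain decidable in the presence of the successor relation~\cite{KL}, and they have decidable separation~\cite{PZ22}. The half-levels $\Sigma^2_m$ were characterized by Fleischer, Kufleitner and Lauser~\cite{FKL} over finite words and by Henriksson and Kufleitner~\cite{HK} over infinite words. A recent preprint~\cite{DD} announces decidability of all levels even without the restriction to two variables.

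For trees, the known characterizations concern particular logics and low levels. They include the temporal logics with the operators $\mathsf{EX}$ and $\mathsf{EF}$~\cite{BW}, two-way unary temporal logic~\cite{B}, first-order logic with the child relation~\cite{BeS}, the class $\Delta_2$~\cite{BoS}, and the piecewise testable languages~\cite{BSS}. Place and Segoufin~\cite{PS} characterized $\FO^2$ with the descendant and sibling orders. With the child and next-sibling relations added, $\FO^2$ corresponds to the navigational core of XPath~\cite{MdR}, and its satisfiability problem is in \textsc{ExpSpace}~\cite{CKM}. It is therefore natural to ask whether the levels $\Sigma^2_m$ can be characterized over trees.

We give a negative answer for all signatures containing the child and descendant relations. For every $m\geq4$, we translate a two-counter machine into a two-variable sentence. If the machine halts, the sentence is equivalent to a $\Pi^2_m$-sentence. If the machine does not halt, it is equivalent to no $\Sigma_{m+1}$-sentence, even with arbitrarily many variables and with both sibling relations. Hence definability is undecidable for all classes in between. The levels $m\leq3$ and the signature with the descendant relation alone are not settled here.

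Our trees store counter values as distances to marked nodes. A sentence cannot compare two such distances, but the comparison can be enforced indirectly. The $\Pi_2$-property ``all children are of a given kind'' implies, for every $r$, that ``whatever is visible at distance $r$ is visible through a child of this kind''. Each of these consequences is only a Boolean combination of $\Sigma_1$-properties. Together they say that marks are handed up from one step of a computation to the next. We arrange that finitely many of them can replace the $\Pi_2$-property if the counters are bounded, and that nothing of lower level can replace it otherwise.

Several ingredients are known. Boundedness of machines with resets was shown to be undecidable by Dufourd, Finkel and Schnoebelen~\cite{DFS}; see also Mayr~\cite{Mayr}. Hiding a subtree next to a sibling which simulates it is the standard way to obtain examples for the nested simulations of Groote and Vaandrager~\cite{GV}. The closest undecidability result we know of is by Kuijer, Tan, Wolter and Zakharyaschev~\cite{KTWZ}. They use indistinguishability to synchronize a counter machine, and show that separation of two-variable formulae with counting by $\FO^2$ is undecidable over arbitrary structures. A different membership problem for regular tree languages, streamability, was recently shown to be undecidable by Bednarczyk~\cite{Bed}.

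\section{Preliminaries}

All \emph{trees} are finite, nonempty, unranked and sibling-ordered, with labels in $\{a,b\}$. A \emph{forest} is a possibly empty sequence of trees. We write $a(f)$ for the tree with an $a$-labeled root above the forest $f$, and $T^k$ for the forest consisting of $k$ copies of $T$. For a nonempty word $w$, the tree $[w]$ is the path which spells $w$ from the root to the leaf.

\subsection{First-Order Logic}

Formulae use equality, the two letter predicates, and the binary predicates of a signature $\tau$. The signature $\tmin$ consists of the child relation $x\downarrow y$ and the strict descendant relation $x<y$. The signature $\tmax$ additionally contains the next-sibling relation and the sibling order.

The fragment $\Sigma_0$ consists of the quantifier-free formulae. The fragment $\Sigma_{m+1}$ is generated from the formulae in $\Sigma_m$ and their negations by $\wedge$, $\vee$ and $\exists$. The negations of the formulae in $\Sigma_m$ form $\Pi_m$. Restricting to two variables yields $\Sigma^2_m$ and $\Pi^2_m$, and $\FO^2_m$ is the Boolean closure of $\Sigma^2_m$. We indicate the signature in brackets, and we identify equivalent formulae. A language \emph{separates} $L$ from $L'$ if it contains $L$ and is disjoint from $L'$.

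\paragraph{Downward formulae.}
A \emph{downward formula} is given by
\[
 \varphi ::= \top \mid a \mid b \mid \neg\varphi \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \EX\varphi \mid \EF\varphi
\]
and is evaluated at a node. The formula $\EX\varphi$ holds at $x$ if $\varphi$ holds at a child of $x$, and $\EF\varphi$ holds at $x$ if $\varphi$ holds at $x$ or at a descendant of $x$. These formulae are the XPath filters with the axes \emph{child} and \emph{descendant-or-self}. We put $\AX\varphi=\neg\EX\neg\varphi$ and $\AG\varphi=\neg\EF\neg\varphi$. The language $L(\varphi)$ consists of the trees whose root satisfies $\varphi$.

The fragments $\Sd m$ and $\Pd m$ are defined like $\Sigma_m$ and $\Pi_m$, with $\mathsf{EX}$ and $\mathsf{EF}$ in place of $\exists$. Thus $\Pd{m+1}$ contains $\Sd m$ and $\Pd m$ and is closed under $\wedge$, $\vee$, $\mathsf{AX}$ and $\mathsf{AG}$. The usual translation turns $\varphi\in\Sd m$ into a formula $\varphi(x)\in\Sigma^2_m[\tmin]$, and $L(\varphi)$ is defined by
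\[
 \exists x\,\big((\neg\exists y\colon y<x)\wedge\varphi(x)\big).
\]
Hence, for $m\geq2$, every $\Sd m$-language is definable in $\Sigma^2_m[\tmin]$ and every $\Pd m$-language is definable in $\Pi^2_m[\tmin]$.

\paragraph{Ehrenfeucht-Fra\"iss\'e games.}
Fix $n\geq1$. Let $S,T$ be trees with tuples of nodes $\bar x,\bar y$. We write $(S,\bar x)\leq_j(T,\bar y)$ if $S\models\varphi(\bar x)$ implies $T\models\varphi(\bar y)$ for every prenex formula $\varphi$ with at most $n$ quantifiers, arranged in $j$ alternating and possibly empty blocks of which the first is existential. Here $\varphi$ may use $\tmax$ and a unary predicate for the root. Every $\Sigma_j[\tmax]$-sentence has such a form if $n$ is large enough. The relation $\leq_j$ is a preorder, and $S\leq_{j+1}T$ implies both $S\leq_j T$ and $T\leq_j S$.

The relation $\leq_j$ is characterized by the usual game with $j$ rounds. Spoiler chooses a tuple in $S$ in the odd rounds and a tuple in $T$ in the even rounds, at most $n$ nodes in total. Duplicator answers in the other tree. She wins if the chosen nodes, together with $\bar x$ and $\bar y$, form a partial isomorphism.

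\begin{lemma}\label{lem:subst}
Let $S\leq_j T$, and let $V$ arise from $U$ by replacing one occurrence of the subtree $S$ by $T$. Then $(U,\bar x)\leq_j(V,\bar x)$ for every tuple $\bar x$ outside this occurrence.
\end{lemma}

\begin{proof}
Duplicator uses her winning strategy inside $S$ and $T$ and copies all other moves. The relations between an inner node and a given outer node depend only on whether the inner node is the root of the subtree, and her strategy preserves this property.
\end{proof}

The next lemma is a tree version of a well-known property of words; see~\cite{Tho,PZ19} and, for two variables,~\cite{HK}.

\begin{lemma}\label{lem:insert}
There exists $N\geq1$, depending only on $n$, such that for all $j,p\geq1$, all forests $f,g$ and all trees $S\leq_j T$ we have
\[
 a(f\;T^N\,T^p\,T^N\,g)\;\leq_{j+1}\;a(f\;T^N\,S^p\,T^N\,g).
\]
\end{lemma}

\begin{proof}
Choose $N_0\geq1$ such that Duplicator wins the classical $n$-round game on any two finite linear orders of size at least $N_0$, equipped with successor, minimum and maximum; see e.g.~\cite{Lib}. Consider a sequence of at least $N_0$ consecutive sibling copies of $T$ which contains no parameters. Changing its length to another number $\geq N_0$ does not affect formulae with at most $n$ quantifiers. Indeed, Duplicator selects a copy by her strategy for linear orders, chooses the same node in it as Spoiler, and copies all moves outside the sequence.

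Let $N=(n+1)(N_0+1)$, and let $U$ and $V$ be the left and the right tree in the statement. Consider a sentence $\exists\bar x\,\neg\psi(\bar x)$ with at most $n$ quantifiers, where $\psi$ has $j$ blocks and starts with an existential one. Suppose that $U\models\neg\psi(\bar x)$. The tuple $\bar x$ meets at most $n$ of the $2N+p$ displayed copies of $T$. The other copies form at most $n+1$ gaps, and we can select a gap of length at least $N_0$. We shorten every other gap of length greater than $N_0$ to length $N_0$, and we lengthen the selected gap by the same total amount. This yields a tuple $\bar y$ in the same tree $U$ with $U\models\neg\psi(\bar y)$.

On either side of the selected gap, there are now at most $n(N_0+1)\leq N$ copies. So $\bar y$ avoids the middle $p$ copies, and Lemma~\ref{lem:subst} gives $(V,\bar y)\leq_j(U,\bar y)$. Therefore $V\models\neg\psi(\bar y)$.
\end{proof}

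\subsection{Reset Machines}

A \emph{reset machine} $M$ has counters $1,\dots,d$, a finite set of states $Q$, and a finite set $\Delta$ of transitions $(q,\delta,R,q')$. Here $q,q'\in Q$ are the source and the target, $\delta\in\{-1,0,1\}^d$, and $R\subseteq\{1,\dots,d\}$ is the set of counters which are reset. There is a distinguished transition $\iota\in\Delta$ which resets all counters. We also require a map $\pi\colon Q\to\{0,1\}$ with $\pi(q)\neq\pi(q')$ for all transitions. This can always be achieved by passing to $Q\times\{0,1\}$.

A \emph{run} is a sequence of transitions $t_j=(q_{j-1},\delta_j,R_j,q_j)$ for $1\leq j\leq\ell$ with $t_1=\iota$, such that all the \emph{values}
\[
 \nu_j(i)=\begin{cases}0&\text{if } i\in R_j,\\ \nu_{j-1}(i)+\delta_j(i)&\text{otherwise}\end{cases}
\]
are nonnegative. The machine is \emph{bounded} if some number $K$ bounds all values of all runs. The following fact goes back to~\cite{DFS,Mayr}. We include a proof of the form we need.

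\begin{lemma}\label{lem:reset}
Given a deterministic two-counter machine $C$, one can construct a reset machine $M$ such that $M$ is bounded if $C$ halts on zero input, and the first counter of $M$ is unbounded otherwise.
\end{lemma}

\begin{proof}
Add a third counter to $C$ which counts the executed instructions. Then the sum of the counters is bounded during the computation if and only if $C$ halts. The machine $M$ stores these three counters in its counters $2,3,4$ and uses counter $1$ as a reserve.

The transition $\iota$ leads to the initial state of $C$. An increment of counter $i$ moves one unit from the reserve to $i$, and a decrement moves one unit back. The zero branch of a test on $i$ resets $i$. From every state of $C$, a further transition resets the reserve and enters a cleanup state. There, loops move single units from the counters $2,3,4$ to the reserve. A last transition resets the counters $2,3,4$, increments the reserve, and returns to the initial state of $C$.

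A run thus consists of rounds, each starting with values $(s,0,0,0)$. Only the last transition of a round can increase the sum of the counters, and by at most one.

If $C$ does not halt, then $M$ can simulate $C$ until the reserve is empty, move all units back, and start the next round with $s+1$. So the first counter is unbounded.

If $C$ halts, let $K$ be larger than every sum occurring in its computation. Consider a complete round with $s=K$. Either some zero branch erases a positive value, or the simulation is faithful and the reserve is positive when it is reset. In both cases the sum drops below $K$ before the last transition. Hence the sum never exceeds $K$.
\end{proof}

\section{The Formulae $\varphi_k$}

Let $M$ be a reset machine. We describe trees in which a run of $M$ is written along a branch, from the bottom to the top. Every node of this branch carries a tape which stores its counter values. We use two kinds of node properties.

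\begin{itemize}
\item The \emph{marks} are $\fcell$, the symbols $c_{i,p}$ for $1\leq i\leq d$ and $p\in\{0,1\}$, and the \emph{signals} $s_0,s_1$.
\item The \emph{tags} are the \emph{parities} $e_0,e_1$ and the \emph{roles}. The roles are the transitions in $\Delta$ and two further symbols $\ftop$ and $\fstart$.
\end{itemize}

We give the marks and tags $z$ distinct codes $\#z\geq1$. Let $B^0\chi=\EX(a\wedge\chi)$ and $B^{r+1}\chi=\EX(b\wedge B^r\chi)$. We identify
\[
 \text{a mark } z \text{ with } a\wedge B^{\#z}\,\top
 \qquad\text{and}\qquad
 \text{a tag } z \text{ with } a\wedge B^{\#z}\,\neg\EX\top .
\]
Both formulae ask for a path labeled $b^{\#z}a$ below the current node. For a tag, the path has to end in a leaf. So marks are in $\Sd1$ and tags are in $\Sd2$. We also use the abbreviations
\begin{align*}
 \fstep&=a\wedge\neg\fcell, &
 \factive&=\fstep\wedge\textstyle\bigvee_{\lambda\text{ role}}\lambda, &
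 \forigin&=\fstep\wedge\fstart,\\
 \fclosed&=\neg\EX\fstep, &
 \fopen&=\factive\wedge\neg\fclosed.
\end{align*}
We have $\fstep\in\Pd1$ and $\fclosed\in\Pd2$. The other three formulae are in $\Sd2$. For a mark $z$, let
\[
 \tape0z=z\qquad\text{and}\qquad \tape{r+1}z=\EX(\fcell\wedge\tape rz).
\]
This $\Sd1$-formula says that some downward path of $r$ cells leads to the mark $z$. Finally, let $\mathrm{Pre}(\fstart)=\{\ftop\}$ and $\mathrm{Pre}(\ftop)=\Delta$. For $t\in\Delta$, let $\mathrm{Pre}(t)$ be the set of transitions whose target is the source of $t$.

\begin{definition}
The formula $\fwf$ is $\AG\chi$, where $\chi$ is the conjunction of the following formulae. Here $\lambda\neq\lambda'$ range over the roles, $p$ over $\{0,1\}$, $t=(q,\delta,R,q')$ over $\Delta$, and $i$ over the counters.
\begin{enumerate}[\upshape(W1)]
\item $\neg(\lambda\wedge\lambda')$, \ $\lambda\to e_0\vee e_1$, \ and \ $e_p\to\AX(a\to e_{1-p})$.
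\item $\lambda\to\AX(\fcell\to\lambda)$.
\item $\fstep\wedge\lambda\to\AX\big(\fstep\to\bigvee\mathrm{Pre}(\lambda)\big)$ \ and \ $\fstart\to\neg\fclosed$.
\item For $i\in R$: \ $\fstep\wedge t\to\tape1c_{i,\pi(q')}$.
\item For $i\notin R$ and $1\leq r\leq1-\delta(i)$: \ $\fstep\wedge t\to\neg\tape rc_{i,\pi(q)}$.
\item For $i\notin R$: \ $\fcell\wedge t\wedge\tape{1-\delta(i)}c_{i,\pi(q)}\to c_{i,\pi(q')}$.
\item $\fcell\wedge t\wedge e_p\wedge(c_{1,0}\vee c_{1,1})\to s_p$ \ and \ $\fcell\wedge\ftop\wedge e_p\to\neg s_p$.
\end{enumerate}
\end{definition}

On the tape of a transition $t$, the mark $c_{i,\pi(q)}$ encodes the old value of counter $i$ and $c_{i,\pi(q')}$ encodes the new one. Conditions (W4)--(W6) relate the two. No condition relates the counter marks of two different steps. Let
\[
 \alpha=\AG(\factive\wedge\fclosed\to\iota)
 \qquad\text{and}\qquad
 \beta=\AG\big(\fopen\to\EX(\fstep\wedge\fclosed)\big).
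\]
The formula $\alpha$ says that a sequence of steps can end only at the initial transition. The formula $\beta$ says that it can end after every step.

\begin{definition}
Let $\gamma=\fwf\wedge\AG(\forigin\to\alpha\vee\beta)$. Let $\varphi_0=\forigin\wedge\alpha$, and let $\varphi_{k+1}=\neg\EX\varphi_k$ for $k\geq0$.
\end{definition}

The formulae $\fwf$ and $\alpha$ are built from $\Sd2$ and $\Pd2$ by $\wedge$, $\vee$, $\mathsf{AX}$ and $\mathsf{AG}$, so they are in $\Pd3$. Similarly $\beta\in\Pd4$. It follows that
\[
 \gamma\in\Pd4\qquad\text{and}\qquad\varphi_k\in\Pd{k+3}.
\]

\begin{proposition}\label{prp:main}
Let $k\geq0$.
\begin{enumerate}[(i)]
\item If $M$ is bounded, then $L(\gamma\wedge\varphi_k)=L(\gamma\wedge\psi_k)$ for some $\psi_k\in\Sd{k+3}$. For $k\geq1$, one can choose $\psi_k\in\Pd{k+2}$.
\item If the first counter of $M$ is unbounded, then no language definable in $\Sigma_{k+3}[\tmax]$ separates $L(\gamma\wedge\varphi_k)$ from $L(\gamma\wedge\neg\varphi_k)$.
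\end{enumerate}
\end{proposition}

Section~\ref{sec:proof} contains the proof of this proposition. Here we derive the main result from it.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of tree languages over $\{a,b\}$.
\begin{enumerate}[(i)]
\item Let $m\geq4$. Suppose that $\mathcal C$ contains all $\Pd m$-languages and that every language in $\mathcal C$ is definable in $\Sigma_{m+1}[\tmax]$. Then it is undecidable whether a given $\Pd{m+1}$-formula defines a language in $\mathcal C$.
\item Let $m\geq3$. Suppose that $\mathcal C$ contains all $\Sd m$-languages and that every language in $\mathcal C$ is definable in $\Sigma_m[\tmax]$. Then it is undecidable, given downward formulae $\varphi$ and $\varphi'$, whether some language in $\mathcal C$ separates $L(\varphi)$ from $L(\varphi')$.
\end{enumerate}
In both cases, the halting problem is many-one reducible to the problem.
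\end{theorem}

\begin{proof}
Given a two-counter machine $C$, we construct $M$ by Lemma~\ref{lem:reset}.

For \emph{(i)}, consider $\gamma\wedge\varphi_{m-2}\in\Pd{m+1}$. If $C$ halts, then its language is also defined by $\gamma\wedge\psi_{m-2}$, which is in $\Pd m$ because $m\geq4$. If $C$ does not halt, then the language is not definable in $\Sigma_{m+1}[\tmax]$, since it separates itself from $L(\gamma\wedge\neg\varphi_{m-2})$.

For \emph{(ii)}, consider $\gamma\wedge\varphi_{m-3}$ and $\gamma\wedge\neg\varphi_{m-3}$. If $C$ halts, then $L(\psi_{m-3})$ is a separator in $\mathcal C$. Otherwise there is no separator in $\mathcal C$.
\end{proof}

\begin{corollary}\label{cor:levels}
Let $\tmin\subseteq\tau\subseteq\tmax$. For every $m\geq4$, definability of a given regular tree language in each of the fragments
\[
 \Sigma^2_m[\tau],\qquad \Pi^2_m[\tau],\qquad \FO^2_m[\tau],\qquad \Sd m,\qquad \Pd m
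\]
is undecidable. For every $m\geq3$, separation by $\Sigma^2_m[\tau]$ and by $\Sd m$ is undecidable. All these problems are complete for the recursively enumerable sets, already for inputs in $\FO^2[\tmin]$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}\,\emph{(i)} applies to $\Pi^2_m[\tau]$, $\FO^2_m[\tau]$ and $\Pd m$. Negating the input yields the other two cases. The claim on separation is an instance of Theorem~\ref{thm:main}\,\emph{(ii)}. First-order definable tree languages are effectively regular, and inclusion of regular tree languages is decidable; see~\cite{Lib}. So one can search for a defining or separating formula, and the problems are recursively enumerable.
\end{proof}

In particular, the least number of nested negations needed for a given two-variable sentence or downward XPath filter is not computable. If a negation can be saved, then the resulting sentence may have to be extremely large.

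\begin{corollary}
Let $m\geq4$ and $\tmin\subseteq\tau\subseteq\tmax$. There is no computable function $F$ with the following property: every sentence $\varphi\in\Sigma^2_{m+1}[\tmin]$ which has an equivalent in $\Sigma^2_m[\tau]$ has one of length at most $F(|\varphi|)$.
\end{corollary}

\begin{proof}
Given such a function, we could test all candidates and decide whether the negation of a $\Pd{m+1}$-formula is definable in $\Sigma^2_m[\tau]$. This contradicts Theorem~\ref{thm:main}\,\emph{(i)} for $\Pi^2_m[\tau]$.
\end{proof}

\section{Undecidability of $\Sigma^2_m$}\label{sec:proof}

It remains to prove Proposition~\ref{prp:main}. We treat its two parts in turn.

\subsection{From Bounded Machines to Formulae}

Suppose that $K$ bounds all values of $M$. Let
\begin{align*}
 \fdom&=\bigwedge_{z\text{ mark}}\ \bigwedge_{r=1}^{K+1}\big(\EX(a\wedge\tape rz)\to\tape{r+1}z\big),\\
 \vartheta&=\AG\big(\fopen\to\EX(\fstep\wedge\fdom)\big).
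\end{align*}
The formula $\fdom$ is a Boolean combination of $\Sd1$-formulae. Therefore $\vartheta\in\Pd3$, which is one level below $\beta$.

\begin{lemma}\label{lem:beta}
Every node satisfying $\beta$ satisfies $\vartheta$.
\end{lemma}

\begin{proof}
All $a$-labeled children of a closed node are cells. So $\fclosed$ implies $\fdom$.
\end{proof}

\begin{lemma}\label{lem:alpha}
No node satisfies $\fwf\wedge\forigin\wedge\alpha\wedge\vartheta$.
\end{lemma}

\begin{proof}
Suppose that $x$ is such a node. It is open by (W3). By $\vartheta$, every open node in the subtree of $x$ has a child satisfying $\fstep\wedge\fdom$, and this child is active by (W3). We follow such children from $x$ until we reach a closed node, which happens because the tree is finite. This gives a downward path
\[
 x,\ v_{\ell+1},\ v_\ell,\ \dots,\ v_1
\]
in which every $v_j$ is active and satisfies $\fdom$, and $v_1$ is closed. By (W1), each $v_j$ has a unique role $t_j$. We have $t_{\ell+1}=\ftop$ by (W3) and $t_1=\iota$ by $\alpha$. In particular $\ell\geq1$. By (W3), we can write $t_j=(q_{j-1},\delta_j,R_j,q_j)$ for $1\leq j\leq\ell$. By (W2), every node reached from $v_j$ by a path of cells has the role $t_j$.

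We show by induction on $j\leq\ell$ that $t_1,\dots,t_j$ is a run and that its values satisfy
\begin{equation}\label{eq:inv}
 v_j\models\tape{\nu_j(i)+1}\,c_{i,\pi(q_j)}\qquad\text{for all counters } i.
\end{equation}
For $i\in R_j$, we have $\nu_j(i)=0$, and \eqref{eq:inv} follows from (W4). This covers $j=1$.

Now let $j\geq2$ and $i\notin R_j$. By induction, $0\leq\nu_{j-1}(i)\leq K$ and \eqref{eq:inv} holds for the child $v_{j-1}$ of $v_j$. Since $v_j$ satisfies $\fdom$, a path of $\nu_{j-1}(i)+2$ cells leads from $v_j$ to the mark $c_{i,\pi(q_{j-1})}$. Condition (W5) yields $\nu_{j-1}(i)+2>1-\delta_j(i)$, that is, $\nu_j(i)\geq0$. Consider the cell on this path at distance
\[
 \nu_{j-1}(i)+2-\big(1-\delta_j(i)\big)=\nu_j(i)+1
\]
from $v_j$. By (W6), it has the mark $c_{i,\pi(q_j)}$. This proves \eqref{eq:inv}.

Let $r=\nu_\ell(1)+1\leq K+1$. By (W1), there is a parity $e_p$ which holds at the end of every path of $r+1$ nodes labeled $a$ below $v_{\ell+1}$. By \eqref{eq:inv}, a path of $r$ cells leads from $v_\ell$ to a cell with a mark of the first counter. This cell has the role $t_\ell$ and the parity $e_p$, so it has the signal $s_p$ by (W7). Since $v_{\ell+1}$ satisfies $\fdom$, a path of $r+1$ cells leads from $v_{\ell+1}$ to a cell with the signal $s_p$. That cell has the role $\ftop$ and the parity $e_p$. This contradicts (W7).
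\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:main}\,(i)]
Let $\psi_0=\forigin\wedge\neg\vartheta$ and $\psi_{k+1}=\neg\EX\psi_k$. Then $\psi_0\in\Sd3$ and $\psi_1\in\Pd3$. By induction, $\psi_k\in\Pd{k+2}\subseteq\Sd{k+3}$ for all $k\geq1$.

Consider a tree in $L(\gamma)$ and a node satisfying $\forigin$. If this node satisfies $\alpha$, then it satisfies $\neg\vartheta$ by Lemma~\ref{lem:alpha}. Otherwise it satisfies $\beta$, and hence $\vartheta$ by Lemma~\ref{lem:beta}. So $\varphi_0$ and $\psi_0$ agree at all nodes of the tree. By induction, the same holds for $\varphi_k$ and $\psi_k$.
\end{proof}

\subsection{From Unbounded Machines to Trees}

Suppose that the first counter of $M$ is unbounded. We fix the number $n$ of quantifiers, take $N$ from Lemma~\ref{lem:insert}, and put $D=4N+1$. We choose a run $t_1,\dots,t_\ell$ with $t_j=(q_{j-1},\delta_j,R_j,q_j)$ and
\[
 \nu_\ell(1)\geq n+1.
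\]
Let $t_{\ell+1}=\ftop$ and $t_{\ell+2}=\fstart$. We will construct two trees related by $\leq_3$, the first satisfying $\alpha$ and the second satisfying $\beta$.

\paragraph{Decorations.}
For a set $Z$ of marks and tags, the \emph{decoration} $f_Z$ is a forest with one factor for every mark and every tag $z$, in the order of the codes. The factor is
\[
\begin{array}{l|c|c}
 & z\in Z & z\notin Z\\ \hline
 z\text{ is a mark} & [b^{\#z}a] & [b]\rule{0pt}{13pt}\\
 z\text{ is a tag} & [b^{\#z}aa]^N\,[b^{\#z}a]\,[b^{\#z}aa]^N & [b^{\#z}aa]^{2N+1}\rule{0pt}{13pt}
\end{array}
\]
A \emph{decorated tree} has the form $a(f_Z\,g)$, where $g$ is a possibly empty forest of decorated trees. The nodes outside the decorations are its \emph{main nodes}. A main node with decoration $f_Z$ satisfies exactly the marks and tags in $Z$, and its $a$-labeled children are exactly its main children. The other nodes satisfy no marks and no tags. Hence a decorated tree is specified by its main nodes together with their marks and tags.

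For a decorated tree $U$, let $U^\circ$ be the decorated tree with the same main nodes and the same marks, but without tags.

\begin{lemma}\label{lem:tags}
We have $U\leq_1U^\circ$ and $U^\circ\leq_1U$.
\end{lemma}

\begin{proof}
The tree $[b^{\#z}a]$ is a substructure of $[b^{\#z}aa]$ with the same root, so $[b^{\#z}a]\leq_1[b^{\#z}aa]$. Adding the tags one at a time and using Lemmas~\ref{lem:insert} and~\ref{lem:subst}, we obtain $U^\circ\leq_2U$. This implies both claims.
\end{proof}

\paragraph{Tapes.}
Every main node below is given an integer \emph{altitude}, and the main children of a node of altitude $h$ have altitude $h-1$. A main node of altitude $h$ has exactly two tags: its role and the parity $e_{h\bmod2}$.

For $1\leq j\leq\ell$, the main nodes of the tape $P_j$ form the complete $D$-ary tree with its root at altitude $j-1$ and its leaves at altitude $0$. All of them have the role $t_j$. A main node of altitude $h=j-r$ has the following marks:
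\begin{enumerate}[(a)]
\item the mark $\fcell$;
\item the mark $c_{i,\pi(q_j)}$ if $r\geq\nu_j(i)+1$;
\item the mark $c_{i,\pi(q_{j-1})}$ if $j\geq2$ and $r\geq\nu_{j-1}(i)+2$;
\item the signal $s_{h\bmod2}$ if it has one of the marks $c_{1,0}$ and $c_{1,1}$.
\end{enumerate}
The main nodes of $P_{\ell+1}$ form the complete $D$-ary tree with its root at altitude $\ell$ and its leaves at altitude $-1$. All of them have the role $\ftop$. A main node of altitude $h$ in $P_{\ell+1}$ has all marks except $s_{h\bmod2}$. We let $P_{\ell+2}$ be the empty forest.

For $1\leq j\leq\ell+2$, let $A_j(g)$ be the decorated tree with the forest $g$ below a root of altitude $j$ which has the role $t_j$ and no marks. For $j\leq\ell+1$, we define the closed version of step $j$ by
\[
 E_j=A_j\big(P_j^{D}\big).
\]

\begin{lemma}\label{lem:tapes}
We have $E_{j-1}\leq_1P_j$ for all $2\leq j\leq\ell+1$.
\end{lemma}

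\begin{proof}
By Lemma~\ref{lem:tags}, it suffices to show $E_{j-1}^\circ\leq_1P_j^\circ$. For this we embed any given set of at most $n$ nodes of $E_{j-1}^\circ$ into $P_j^\circ$, preserving all atomic formulae and their negations. In both trees, we address the main nodes by words over $\{1,\dots,D\}$. Both roots have altitude $j-1$. If $Z\subseteq Z'$ are sets of marks, then $f_Z$ arises from $f_{Z'}$ by cutting some paths back to their roots. So every node of $f_Z$ has a counterpart at the same position in $f_{Z'}$.

First let $j\leq\ell$. Then both trees have the same addresses. We claim that the marks at each address of $E_{j-1}$ also occur at this address of $P_j$. The root of $E_{j-1}$ has no marks. An address of length $r\geq1$ has altitude $(j-1)-r=j-(r+1)$. Its marks in $E_{j-1}$ are thus given by (a)--(d) for $j-1$ and $r$, and its marks in $P_j$ are given by (a)--(d) for $j$ and $r+1$.

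A mark of type (b) in $E_{j-1}$ means $r+1\geq\nu_{j-1}(i)+2$, so it is a mark of type (c) in $P_j$. A mark of type (c) in $E_{j-1}$ means
\[
 r+1\geq\nu_{j-2}(i)+3\geq\nu_j(i)+1.
\]
Since $\pi(q_{j-2})=\pi(q_j)$, it is a mark of type (b) in $P_j$. The claim for signals follows because the altitudes agree. Hence $E_{j-1}^\circ$ is a substructure of $P_j^\circ$ with the same root.

Now let $j=\ell+1$. We say that a node \emph{belongs} to an address $w$ if it is the main node $w$ or lies in its decoration. Choose $r_0\in\{1,\dots,n+1\}$ such that none of the given nodes belongs to an address of length $r_0$. For addresses of any other length, define
\[
 \eta(w)=w\ \text{ if } |w|<r_0,\qquad\qquad \eta(uv)=u\,1\,v\ \text{ if } |u|=r_0 \text{ and } |v|\geq1.
\]
The address $\eta(w)$ exists because $P_{\ell+1}$ extends to altitude $-1$.

We check that the marks of $w$ occur at $\eta(w)$. Only signals could be missing. In $E_\ell$, they occur only at addresses of length at least
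\[
 \min\{\nu_\ell(1)+1,\ \nu_{\ell-1}(1)+2\}=\nu_\ell(1)+1>r_0.
\]
If such an address has altitude $h$, then its signal is $s_{h\bmod2}$. Its image has altitude $h-1$ and therefore carries this signal.

So we can map every given node belonging to $w$ to its counterpart belonging to $\eta(w)$. On addresses of length different from $r_0$, the map $\eta$ is injective and fixes the root. It preserves and reflects the prefix relation, the child relation and the property of having the same parent, and it keeps the last letter of every address. In both trees, a decoration has the same number of roots and precedes the main children. Hence all predicates of $\tmax$ are preserved and reflected.
\end{proof}

\paragraph{The two trees.}
Let $S_1=T_1=E_1$. For $2\leq j\leq\ell+2$, let
\begin{align*}
 S_j&=A_j\big(P_j^N\ \ S_{j-1}^N\ S_{j-1}\ S_{j-1}^N\ \ P_j^N\big),\\
 T_j&=A_j\big(P_j^N\ \ T_{j-1}^N\ E_{j-1}\ T_{j-1}^N\ \ P_j^N\big).
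\end{align*}

\begin{lemma}\label{lem:three}
We have $S_{\ell+2}\leq_3T_{\ell+2}$.
\end{lemma}

\begin{proof}
We first show $E_j\leq_2S_j$ for $1\leq j\leq\ell+1$. This is trivial for $j=1$. For $j\geq2$, the induction hypothesis $E_{j-1}\leq_2S_{j-1}$ and Lemma~\ref{lem:tapes} give
\[
 S_{j-1}\leq_1E_{j-1}\leq_1P_j.
\]
The tree $S_j$ arises from $E_j$ by replacing the middle $2N+1$ of the $4N+1$ copies of $P_j$ by $S_{j-1}$. So $E_j\leq_2S_j$ by Lemma~\ref{lem:insert}.

Next, we show $S_j\leq_3T_j$ for $1\leq j\leq\ell+2$. Again $j=1$ is trivial. For $j\geq2$, we have
\[
 S_j\ \leq_3\ A_j\big(P_j^N\ S_{j-1}^N\ E_{j-1}\ S_{j-1}^N\ P_j^N\big)\ \leq_3\ T_j.
\]
The first relation follows from $E_{j-1}\leq_2S_{j-1}$ and Lemma~\ref{lem:insert}. The second follows from the induction hypothesis and Lemma~\ref{lem:subst}.
\end{proof}

\begin{lemma}\label{lem:models}
The root of $S_{\ell+2}$ satisfies $\gamma\wedge\varphi_0$, and the root of $T_{\ell+2}$ satisfies $\gamma\wedge\neg\varphi_0$.
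\end{lemma}

\begin{proof}
In both trees, (W1)--(W3) and (W7) hold by construction. For (W4)--(W6), consider an active node of altitude $j\leq\ell$. Its cell children are roots of copies of $P_j$, and a cell at distance $r$ in such a copy has the marks (a)--(d).

If $i\in R_j$, then $\nu_j(i)=0$, and (b) gives (W4). Let $i\notin R_j$, so that $j\geq2$. By (c), the mark $c_{i,\pi(q_{j-1})}$ occurs only at distances of at least $\nu_{j-1}(i)+2$. This number exceeds $1-\delta_j(i)$ because $\nu_j(i)\geq0$, which gives (W5). If a cell at distance $r$ satisfies the premise of (W6), then
\[
 r+1-\delta_j(i)\geq\nu_{j-1}(i)+2.
\]
Hence $r\geq\nu_j(i)+1$, and (b) gives the conclusion. So both roots satisfy $\fwf$.

In both trees, the root is the only node satisfying $\forigin$. The closed active nodes of $S_{\ell+2}$ are the roots of the copies of $E_1$, and they have the role $\iota$. So the root of $S_{\ell+2}$ satisfies $\alpha$.

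The open nodes of $T_{\ell+2}$ are the roots of the copies of $T_j$ with $j\geq2$. Each of them has the closed root of $E_{j-1}$ as a child. So the root of $T_{\ell+2}$ satisfies $\beta$. It does not satisfy $\alpha$, because the root of $E_{\ell+1}$ is active and closed and has the role $\ftop$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:main}\,(ii)]
Consider a $\Sigma_{k+3}[\tmax]$-sentence in prenex form, and let $n\geq1$ bound its number of quantifiers. With the trees constructed for this $n$, let $U_0=S_{\ell+2}$ and $V_0=T_{\ell+2}$. For $j\geq0$, let
\[
 U_{j+1}=a\big(V_j^N\ V_j\ V_j^N\big)\qquad\text{and}\qquad V_{j+1}=a\big(V_j^N\ U_j\ V_j^N\big).
\]
Lemmas~\ref{lem:three} and~\ref{lem:insert} yield $U_j\leq_{j+3}V_j$ by induction on $j$.

The new nodes satisfy no marks and no tags. By Lemma~\ref{lem:models}, all the trees $U_j$ and $V_j$ are therefore in $L(\gamma)$. The same lemma and the definition $\varphi_{j+1}=\neg\EX\varphi_j$ show by induction that $U_j\in L(\varphi_j)$ and $V_j\notin L(\varphi_j)$.

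If the sentence holds on all of $L(\gamma\wedge\varphi_k)$, then it holds on $U_k$. So it also holds on $V_k\in L(\gamma\wedge\neg\varphi_k)$, and it does not define a separator.
\end{proof}

\section{Conclusion}

The effective characterizations of the levels $\Sigma^2_m$ over finite and infinite words~\cite{FKL,HK} have no counterpart over finite unranked trees with the child and descendant relations. Definability is undecidable from level four on, and separation from level three on. The same holds for the nesting depth of negations in downward XPath. The obstruction already occurs for sentences over two letters which lie only one level above the target.

Three cases are not covered by the proof. First, the formula $\gamma$ is in $\Pd4$, so we obtain no result on definability at the levels $m\leq3$. Second, Lemma~\ref{lem:alpha} uses that every branch is finite, so the argument does not apply to definability over infinite trees. Third, the formula $\fdom$ measures exact distances and needs the child relation. The most interesting remaining case is thus the logic of Place and Segoufin~\cite{PS}, with only the descendant and sibling orders. There, definability in $\FO^2$ is decidable, and we do not know whether definability in its levels is.

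\end{document}
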